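# Strongly Consistent Discretizations of Involutive Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite difference scheme is strongly consistent with a system of partial differential equations if every consequence of the scheme tends to a consequence of the system. We study when such a scheme exists. We construct one, of any order of accuracy, for every linear system with rational coefficients. We also construct one near a generic point of every involutive analytic system in two independent variables. In $n\ge3$ variables there is an obstruction. Suppose that the general solution depends on arbitrary functions of $s$ variables, where $1\le s\le n-2$. We prove that a strongly consistent scheme can exist only if the characteristic variety has differentially algebraic coefficients. Hence no such system has one on a generic curvilinear grid, whatever the stencil. The obstruction also applies on Cartesian grids to polynomial systems as simple as the three-dimensional hydrostatic equations $\nabla p+\rho\nabla\Phi=0$.

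## 1 Introduction

The theory of Riquier and Janet [1] brings an overdetermined differential system to involutive form. In this form all integrability conditions are explicit, and the freedom in the general solution can be read off from the leading derivatives. Gerdt and Blinkov [2] showed that involutive completion yields canonical minimal bases of polynomial ideals, and pointed to differential systems as a field of application. The general theory is presented in [3].

To solve a system numerically, one replaces it by difference equations. These have integrability conditions of their own, which need not tend to consequences of the system as the grid spacing $h$ tends to zero. When they do not, the scheme approximates only part of the solution set. Difference Gröbner bases were used to generate schemes in [4]. Gerdt and Robertz [5] then introduced *strong consistency*, or *s-consistency*, which excludes such spurious conditions. The notion was extended to nonlinear systems in [6], and its algorithmic verification was developed further in [7].

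These works test a given scheme or construct schemes for particular systems, such as the Navier–Stokes equations. To our knowledge, the question whether every involutive system has an s-consistent scheme has remained open.

In the present paper we answer this question and locate the obstruction. Let $n$ be the number of independent variables, and let $s$ be the largest number of arguments of an arbitrary function in the general solution.

- Every linear system with rational coefficients has s-consistent schemes of every order of accuracy (Theorem 4.1).
- If $s=0$ or $n\le2$, every involutive analytic system has an s-consistent scheme near a generic point, in any coordinates (Example 3.3 and Theorem 4.2).
- If $1\le s\le n-2$, **no** involutive analytic system has an s-consistent scheme in generic coordinates (Theorem 6.2).
- The polynomial Pfaff system $dz=\rho_1dq_1+\dots+\rho_l\,dq_l$ in $n\ge l$ variables has an s-consistent scheme if and only if $n\le l+1$ (Theorem 6.3).

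The negative results allow any finite stencil, any analytic nonlinearity and any number of auxiliary unknowns. Both follow from a necessary condition on the characteristic variety (Theorem 5.5).

Several ideas come from earlier work. The linear construction starts from the umbral representation of the Weyl algebra [8, 9], and its accuracy is raised in the manner of Anick's approximation of automorphisms [10]. The integrability of torsion one-forms is known in control theory for one derivation or one shift [11, 12]. Our finiteness argument for several shifts uses stabilizers of finite codimension, as in Guillemin's work on linearly compact Lie algebras [13]. A related impossibility theorem, for translation-invariant lattice products obeying the Leibniz rule, is proved in [14].

Section 2 fixes the definitions, and Section 3 gives examples. The two constructions are in Section 4. Section 5 establishes the obstruction, Section 6 applies it, and Section 7 lists what remains open.

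## 2 Background of Consistency Analysis

Let $\Bbbk$ be $\mathbb R$ or $\mathbb C$. Fix a point in the infinite jet space of unknowns $u_1,\dots,u_m$ depending on $x=(x_1,\dots,x_n)$. Let $J$ be the ring of analytic germs at this point which depend on $x$ and on finitely many derivatives $\partial^\alpha u_k$. The total derivatives $\partial_i$ act on $J$.

**Definition 2.1** A finitely generated differential ideal $P\subset J$ is a *regular system* if the jet space has local coordinates $(x,y_\nu,g_\mu)$ such that the $g_\mu$ generate $P$ as an ideal.

By an *involutive system* we mean analytic equations solved for distinct leading derivatives with respect to an orderly ranking, all of whose non-multiplicative prolongations reduce to zero. Such a system is regular at each of its points [1]. The $y_\nu$ are the parametric derivatives, and the $g_\mu$ are the principal derivatives minus their normal forms.

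We identify $A=J/P$ with the ring of germs in $x$ and the $y_\nu$. Let $L$ be its field of fractions and $D=L[\partial_1,\dots,\partial_n]$. Write $d$ for the differential taken with $x$ fixed. The *linearized module*
$$N=\bigoplus_\nu L\,dy_\nu$$
is a left $D$-module on which $\partial_i\,da=d\partial_ia$. It is the quotient of $D^m$ by the linearized equations.

For a finitely generated $D$-module $T$, let $\operatorname{Ch}(T)\subset L[\xi_1,\dots,\xi_n]$ be the radical of the annihilator of $\operatorname{gr}T$ for a good filtration. It does not depend on the filtration. Its zero set is the *characteristic variety*, and $\dim T$ is the dimension of this affine cone. The number $s$ of the introduction is $\dim N$.

Put $\sigma_i=\exp(h\partial_i)$ and $\Delta_i=(\sigma_i-1)/h$. A *difference function* is an analytic germ in $h$, $x$ and finitely many $\Delta^\alpha u_k$, taken at $h=0$ and at the given jet. Taylor expansion makes it an element of $J[[h]]$. The first nonzero coefficient of a nonzero $f\in J((h))$ is its *limit*, denoted by $\lim f$.

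**Definition 2.2** A *scheme* for $P$ is a finite set of difference functions $e_j$ whose constant terms generate $P$ as a differential ideal. Its *consequences* are the elements of the ideal $I\subset J((h))$ generated by all $\sigma^\beta e_j$, $\beta\in\mathbb Z^n$. The scheme is *s-consistent* if $\lim f\in P$ for every nonzero $f\in I$.

The multipliers in a consequence can be approximated to any order in $h$ by difference functions divided by powers of $h$. So if a scheme is not s-consistent, there is a difference function which vanishes on its grid solutions and has constant term $f\notin P$. Whenever grid solutions near the given jet converge together with sufficiently many difference quotients, their limit satisfies the spurious equation $f=0$.

In [5, 6] the schemes and multipliers are polynomial, with rational coefficients, and all elements of the perfect difference ideal count as consequences. Theorems 4.1 and 6.3 cover that definition too.

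**Definition 2.3** A regular system is *discretizable* if it has an s-consistent scheme after adjoining finitely many *auxiliary unknowns* $w_k$, with equations $w_k=\varphi_k$, $\varphi_k\in J$.

Auxiliary unknowns preserve regularity and do not change $A$, $L$ or $N$.

We shall need some standard homological facts. A finitely generated module $S$ over a Noetherian domain $\mathcal R$ has *grade at least two* if $\operatorname{Hom}(S,\mathcal R)=\operatorname{Ext}^1(S,\mathcal R)=0$.

**Theorem 2.4** [15, 16, 17, 18]

1. A $D$-module of dimension at most $n-2$ has grade at least two.
2. Fields and discrete valuation rings are Auslander regular. This property passes to Ore extensions by an automorphism and a skew derivation, and to Ore localizations.
3. Let $S$ be a finitely generated module over an Auslander regular domain $\mathcal R$. The natural map $S\to S^{**}$ has the torsion submodule as its kernel, and its cokernel has grade at least two. If $S$ is a torsion module, the kernel of the natural map $S\to\operatorname{Ext}^1(\operatorname{Ext}^1(S,\mathcal R),\mathcal R)$ has grade at least two.

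## 3 Examples of Difference Schemes

All our constructions use the following flatness argument.

**Lemma 3.1** *Let $B$ be a commutative ring, and let $e_\iota\in B[[h]]$ have constant terms $f_\iota$. Suppose that every relation $\sum a_\iota f_\iota=0$ over $B$ is the constant term of a relation $\sum\tilde a_\iota e_\iota=0$ over $B[[h]]$. Then every nonzero element of the ideal $(e_\iota)\subset B((h))$ has its limit in $(f_\iota)$.*

**Proof** Multiply the element by a power of $h$ and write it as $\sum c_\iota e_\iota$ with $c_\iota\in B[[h]]$. If its constant term is nonzero, we are done. Otherwise the constant terms of the $c_\iota$ form a relation. Subtract its lift and divide by $h$. A nonzero element has finite order in $h$, so the process stops. □

A shift does not change the limit of a consequence. It therefore suffices to apply the lemma to the family $\Delta^\alpha e_j$, $\alpha\in\mathbb N^n$.

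**Corollary 3.2** *Let $P$ be generated by $f_1,\dots,f_p$ and by the first derivatives of some of the unknowns, say $c_k$. Suppose that the functions $\partial^\alpha f_j$ and $\partial^\alpha c_k$ (the latter for $\alpha\ne0$) have independent differentials at the given point. Then the scheme obtained by replacing each $\partial_i$ by $\Delta_i$ is s-consistent.*

**Proof** Any finite number of these functions is part of a coordinate system. So their relations are generated by the trivial ones $f\cdot g-g\cdot f=0$, which lift. □

**Example 3.3** *Systems with $s=0$.* There are finitely many parametric derivatives. By the Frobenius theorem the system has a complete set of first integrals $c_k$, which we adjoin as auxiliary unknowns. The system becomes $\partial_ic_k=0$, $u=U(x,c)$, and Corollary 3.2 shows that it is discretizable. The corollary also applies to every involutive system with $n=1$, which reduces to at most one equation for each unknown.

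**Example 3.4** *The Pfaff system.* Consider
$$\partial_iz=\sum_{a=1}^l\rho_a\,\partial_iq_a,\qquad i=1,\dots,n,\tag{1}$$
with $n\ge l\ge1$, near a point where $\det(\partial_bq_a)_{a,b\le l}\neq0$. The first $l$ equations determine the $\rho_a$, and the others determine $\partial_jz$ for $j>l$. If $n\le l+1$, the leading derivatives belong to different unknowns. Corollary 3.2 then shows that (1) is discretizable.

**Example 3.5** *Hydrostatic equilibrium.* For $l=1$ and $n=3$, system (1) is, up to notation,
$$\nabla p+\rho\nabla\Phi=0.\tag{2}$$
Its solutions are $p=Z(\Phi)$, $\rho=-Z'(\Phi)$, with $\Phi$ and $Z$ arbitrary. Take the scheme $\Delta_ip+\rho\Delta_i\Phi=0$ and put $m_{ij}=\sigma_j\Delta_i\Phi$. Cross-differencing gives $m_{ij}\Delta_j\rho=m_{ji}\Delta_i\rho$, and hence
$$\Delta_1\rho\,\bigl(m_{21}m_{32}m_{13}-m_{12}m_{23}m_{31}\bigr)=0.$$
The second factor is the Menelaus, or discrete Schwarzian KP, expression [19]. With subscripts denoting derivatives, the limit of this consequence is
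$$\rho_1\bigl[\Phi_3(\Phi_1-\Phi_2)\Phi_{12}+\Phi_1(\Phi_2-\Phi_3)\Phi_{23}+\Phi_2(\Phi_3-\Phi_1)\Phi_{13}\bigr].$$
It does not follow from (2), so the scheme is not s-consistent. Theorem 6.3 will show that no other scheme is.

## 4 Construction of Strongly Consistent Schemes

We begin with linear systems. Let $k$ be a field of characteristic zero and $\mathcal W=k[x,\partial]$ the Weyl algebra. After clearing denominators, a linear system over $k(x)$ has the form $\mathcal L_ju=0$ with rows $\mathcal L_j\in\mathcal W^m$.

> Algorithm **UmbralScheme**
>
> **Input:** rows $\mathcal L_1,\dots,\mathcal L_p\in\mathcal W^m$ and an integer $r\ge1$
>
> **Output:** a difference scheme of order $r$
>
> 1. Define $\varphi$ on $\mathcal W[h]$ by $\varphi(x_i):=x_i\sigma_i^{-1}$, $\varphi(\partial_i):=\Delta_i$, $\varphi(h):=h$.
> 2. **for** $j=1,\dots,r-1$ **do** lines 3–5:
> 3. **choose** $w\in\mathcal W$ with $\varphi(a)=a+h^j[w,a]+O(h^{j+1})$ for all $a\in\mathcal W$;
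> 4. write $w=\sum_\nu c_\nu\ell_\nu^{\,n_\nu}$, where $c_\nu\in k$ and the $\ell_\nu$ are linear forms in $x,\partial$;
> 5. $\varphi:=\varphi\circ\prod_\nu\exp\bigl(-h^jc_\nu\operatorname{ad}\ell_\nu^{\,n_\nu}\bigr)$.
> 6. **return** $\varphi(\mathcal L_1)u,\dots,\varphi(\mathcal L_p)u$.

**Theorem 4.1** *The algorithm returns a linear scheme with finite stencil and rational coefficients such that $\varphi(\mathcal L_j)=\mathcal L_j+O(h^r)$. The scheme is s-consistent in the sense of [5, 6].*

**Proof** *Accuracy.* Since $[\Delta_i,x_j\sigma_j^{-1}]=\delta_{ij}$, line 1 defines a homomorphism from $\mathcal W[h]$ to difference operators. Its Taylor expansion is the identity modulo $h$.

If $\varphi$ is the identity modulo $h^j$, its coefficient of $h^j$ is a derivation of $\mathcal W$. Every such derivation is inner [20], so $w$ exists. Powers of linear forms span $\mathcal W$, by symmetrization. Each $\operatorname{ad}\ell^{\,n_\nu}$ is locally nilpotent, so line 5 composes $\varphi$ with an automorphism of $\mathcal W[h]$. The new $\varphi$ is the identity modulo $h^{j+1}$ and still takes values in difference operators.

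*Strong consistency.* Apply Lemma 3.1 to the differential polynomial ring $k(x)\{u\}$ and the family $\Delta^\alpha\varphi(\mathcal L_j)u$. The constant terms are linear forms in the derivatives of $u$. Their relations are therefore generated by the trivial relations and the $k(x)$-linear ones.

After clearing denominators, a linear relation reads $\sum a_j\mathcal L_j=0$ with $a_j\in\mathcal W$. Then $\sum\varphi(a_j)\varphi(\mathcal L_j)=0$. Multiplying on the left by a shift removes the negative powers of the $\sigma_i$ and gives the required lift.

Finally, the difference ideal is generated by linear forms, so it is prime. It is stable under the $\sigma_i^{\pm1}$, so it is its own perfect closure. □

We turn to nonlinear systems. In two variables the integrability conditions can be removed altogether by a suitable choice of equations.

**Theorem 4.2** *An involutive analytic system in two independent variables is discretizable at every point of a dense open set.*

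**Proof** Finitely many times below we move the point so that a nonzero analytic function does not vanish there.

*Normal form.* Adjoin derivatives as auxiliary unknowns to obtain a first-order involutive system, and put it in Cartan normal form [3]. This needs $\delta$-regular coordinates $(x,t)$. Only finitely many directions of $dt$ are excluded, so a change of variables in $GL_2(\mathbb Z)$ suffices. Such a change preserves the grid and takes schemes to schemes, up to a shift.

Adjoin also the parametric first $t$-derivatives as new unknowns $a$. The system becomes
$$c_x=G(x,t,v,z_x),\qquad v_t=B(x,t,v,z_x,a),\qquad v=(c,z),$$
with parametric derivatives $c$, $\partial_x^jz$ and $\partial^\alpha a$. Let $A_0$ be the ring of germs in $x,t,c,\partial_x^jz$, and let $L_0$ be its field of fractions. The span $N_0$ of $dc$ and the $d\partial_x^jz$ is a finitely generated module over the principal ideal domain $D_0=L_0[\partial_x]$. Let $T_0$ be its torsion submodule. Then $N_0/T_0$ is free.

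*First integrals.* If a form involves $d\partial_x^jz$ with $j\ge1$, its $x$-derivatives have strictly increasing orders. Hence $T_0$ lies in the span of $dv$. The map $\theta\mapsto d\theta$ from $T_0$ to $\bigwedge^2(N_0/T_0)$ is $D_0$-linear. Its target is torsion-free, as one sees from the terms of highest total order, so the map is zero. By the Frobenius theorem, $T_0$ has a basis $dI_1,\dots,dI_\kappa$ with $I=I(x,t,v)$.

The span of the $dI_j$ over $L$ is the $\partial_x$-torsion of $N$, and this is stable under both $\partial_x$ and $\partial_t$. Thus $\partial_xI$ and $\partial_tI$ are functions of $x,t,I$ on the system. A second use of the Frobenius theorem lets us assume that $\partial_xI=\partial_tI=0$.

Differentiating the identity $\partial_xI=0$ with respect to $z_x$ gives $\partial I/\partial z+(\partial I/\partial c)\,\partial G/\partial z_x=0$. So $\partial I/\partial c$ has rank $\kappa$, and we may replace $\kappa$ of the unknowns $c$ by $I$. Such a point transformation preserves difference functions. Keeping the old letters for the remaining unknowns, we find that $P$ is generated by
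$$\partial_xI,\quad\partial_tI,\quad e=c_x-G,\quad r=v_t-B,$$
where $G$ and $B$ now depend also on $I$.

*Independent equations.* Let $e$ have $q$ components and let $r$ have $p$. The linearization $E$ of $e$ with respect to $v$ is a $q\times p$ matrix over $D_0$. Its rows are independent, and its cokernel $N_0/T_0$ is free. Hence there is a $(p-q)\times p$ matrix $\Pi$ such that $\binom E\Pi$ is invertible. After moving the point, $\Pi$ and the inverse have entries in $A_0[\partial_x]$.

Let $Q$ be the differential ideal generated by $\partial_xI$, $\partial_tI$, $e$ and $\Pi r$. Work modulo $\partial_xI$, $\partial_tI$, $e$ and their $x$-derivatives. Then the chain rule gives $\partial_te\equiv Er+f$, where $f$ is a function of $x$, $t$ and parametric derivatives. Since $\partial_te$ and $r$ lie in $P$, we have $f=0$. Thus $Er\in Q$ and $\Pi r\in Q$. The inverse matrix gives $r\in Q$, so $Q=P$.

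It remains to check the independence required in Corollary 3.2. Let $C$ be the quotient of $P$ by $P^2$ and the derivatives of $I$. It is a free $A$-module with basis $\partial_x^je$, $\partial^\alpha r$. The differentials of these functions and of the derivatives of $I$ are independent at the point.

As an $A[\partial]$-module, $C$ contains the free module of rank $p$ on $r$, and it is generated by the $p$ components of $(e,\Pi r)$. Comparing ranks over $D$ shows that these generators are free. Their derivatives therefore form another $A$-basis of $C$, which has the same independence property. Corollary 3.2 applies. □

## 5 Characteristic Varieties of Discretizable Systems

The obstruction is obtained in three stages. We first linearize an s-consistent scheme. We then prove a finiteness theorem for difference modules. Finally we pass to the limit $h\to0$.

Put $\mathcal O=L[[h]]$ and $\mathbb L=L((h))$. Suppose that $D_i=\partial_i+O(h)$ are commuting continuous derivations of $\mathcal O$ which kill $h$. Let $\sigma_i$ act on $\mathbb L$ as $\exp(hD_i)$, and put
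$$R=\mathcal O[\Delta_1,\dots,\Delta_n,\sigma_1^{-1},\dots,\sigma_n^{-1}]\subset\mathbb L[\sigma^{\pm1}].$$
This is an Auslander regular domain by Theorem 2.4. The element $h$ is central, $R/hR=D$, and $R[1/h]=\mathbb L[\sigma^{\pm1}]$.

**Proposition 5.1** *If $P$ is discretizable, then for suitable $D_i$ there is a finitely generated $R$-module $\tilde N$ without $h$-torsion such that $\tilde N/h\tilde N\cong N$.*

**Proof** Adjoin the auxiliary unknowns and take an s-consistent scheme $\{e_j\}$. The ideal $I_0=I\cap J[[h]]$ is stable under the $\Delta_i$, and its constant terms form exactly $P$. Choose $\tilde g_\mu\in I_0$ with constant terms $g_\mu$.

Successive approximation solves the equations $\tilde g_\mu=0$ uniquely for $g_\mu\in hA[[h]]$. Substituting this solution gives a homomorphism $\pi:J[[h]]\to A[[h]]$ which fixes $A[[h]]$.

Every $f$ with constant term in $P$ can be written as $\sum c_\mu\tilde g_\mu+hf'$. Here $\pi f=h\pi f'$, and $f'\in I_0$ if $f\in I_0$. Iterating shows that $\ker\pi$ is the $h$-adic closure of $I_0$. This closure is stable under $\partial_i=h^{-1}\log(1+h\Delta_i)$. So the $\partial_i$ induce commuting derivations
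$$D_i=\frac{\partial}{\partial x_i}+\sum_\nu\pi(\partial_iy_\nu)\frac{\partial}{\partial y_\nu}$$
of $A[[h]]$. They extend to $\mathcal O$ and act on $N[[h]]$ by Lie derivatives, commuting with $d$.

Let $\tilde N\subset N[[h]]$ be the $R$-submodule generated by the $d\pi(u_k)$. Every relation among these generators reduces modulo $h$ to a relation in $N$. Differentiating $\pi(e_j)=0$ gives relations which reduce to the linearized equations, and these define $N$. Hence $\tilde N/h\tilde N\cong N$. □

**Remark 5.2** Suppose that the system and its normal forms are rational, and that its equations generate the $g_\mu$ over the ring $J'$ of rational germs. This is the case for (1). Take a polynomial scheme which approximates each equation and is s-consistent in the sense of [6]. Approximating multipliers and clearing denominators shows that its consequences in $J'((h))$ have limits in $P$. At a generic $x$, the construction of $\pi$ therefore works in $J'[[h]]$. The same substitution is defined on $J[[h]]$ and kills $I$. So the scheme is s-consistent in the sense of Definition 2.2.

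**Lemma 5.3** *Let $\tilde N$ be as in Proposition 5.1. Suppose that there is an exact sequence $0\to T\to N\to D^l\to0$ with $l\ge0$ and $\dim T\le n-2$. Then $\tilde N$ has a submodule $M_0$ of grade at least two with $M_0/hM_0\cong T$.*

**Proof** If $h$ acts surjectively on a finitely generated $R$-module, it acts bijectively on that module and on all its submodules. This follows from the ascending chain condition.

We have $\operatorname{Ext}^1_R(\tilde N,D)=\operatorname{Ext}^1_D(N,D)=0$. The sequence $0\to R\xrightarrow{h}R\to D\to0$ shows that $h$ is surjective, hence bijective, on $\operatorname{Ext}^1_R(\tilde N,R)$. Therefore $N\to D^l$ lifts to a map $\tilde N\to R^l$. On the cokernel of this map $h$ is bijective, so its kernel $Z$ satisfies $Z/hZ\cong T$.

A nonzero map $Z\to R$, divided by a suitable power of $h$, would give a nonzero map $T\to D$. Hence $Z$ is a torsion module. As before, $h$ is bijective on $\operatorname{Ext}^1(Z,R)$, and so also on $\operatorname{Ext}^1(\operatorname{Ext}^1(Z,R),R)$.

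Let $M_0$ be the kernel of the natural map from $Z$ to this last module. It has grade at least two by Theorem 2.4. Since $h$ is bijective on $Z/M_0$, we have $M_0/hM_0\cong T$. □

The next theorem is where the finiteness of the stencil enters. Let $F$ be a field with commuting automorphisms $\sigma_1,\dots,\sigma_n$, generated over $\mathbb Q$ by the shifts of finitely many elements. Put $\Lambda=F[\sigma^{\pm1}]$. The module $\Omega_F$ of Kähler differentials over $\mathbb Q$ is finitely generated over $\Lambda$. Let $H=\Omega_F^{**}$ be its double dual over $\Lambda$, and let $\delta:F\to H$ be the induced derivation. Tensor and exterior products are taken over $F$, with the shifts acting diagonally.

**Theorem 5.4** *Let $M$ be a $\Lambda$-module of grade at least two. There is an additive map $\nabla:M\to H\otimes M$ which commutes with the shifts and satisfies*
$$\nabla(am)=\delta a\otimes m+a\nabla m\qquad(a\in F).$$
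*Every finite subset of $M$ lies in a finite-dimensional $F$-subspace $W$ such that $\nabla W\subset H\otimes W$.*

**Proof** *The connection.* Being a dual, $H$ is the kernel of a map between free modules. For every module $Y$ the module $\Lambda\otimes Y$ is free, so $H\otimes Y$ is also such a kernel. It follows that for every $S$ of grade at least two,
$$\operatorname{Hom}(S,H\otimes Y)=\operatorname{Ext}^1(S,H\otimes Y)=0.\tag{3}$$
The same holds with $\bigwedge^2H$ in place of $H\otimes Y$, since it is a direct summand of $H\otimes H$.

Make $M\oplus(H\otimes M)$ a $\Lambda$-module by setting $a(m,\tau)=(am,\,a\tau+\delta a\otimes m)$. It is an extension of $M$ by $H\otimes M$, and it splits by (3). A splitting has the form $m\mapsto(m,\nabla m)$ with $\nabla$ as required.

*Flatness.* Consider the exterior derivative followed by projection, $\Omega_F\to\bigwedge^2H$. On the torsion submodule it is $\Lambda$-linear, hence zero. So it descends to the image $Q$ of $\Omega_F$ in $H$.

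Make $H\oplus\bigwedge^2H$ a $\Lambda$-module by setting $a(\theta,\tau)=(a\theta,\,a\tau+\delta a\wedge\theta)$. The exterior derivative splits this extension of $H$ over $Q$. Since $H/Q$ has grade at least two, (3) extends the splitting to $H$. We obtain a map $d:H\to\bigwedge^2H$ which commutes with the shifts, obeys the Leibniz rule and satisfies $d\delta=0$.

The curvature $\nabla^2:M\to\bigwedge^2H\otimes M$ is then $\Lambda$-linear. Its source is a torsion module and its target is torsion-free, so it is zero.

Let $\mathfrak g=\operatorname{Hom}_F(H,F)$. For $\lambda\in\mathfrak g$ put $\nabla_\lambda=(\lambda\otimes1)\nabla$. The vanishing of the curvature says that
$$[\nabla_\lambda,\nabla_\mu]=\nabla_\nu,\qquad\nu(\theta)=\lambda\delta(\mu\theta)-\mu\delta(\lambda\theta)-d\theta(\lambda,\mu),\tag{4}$$
where $\nu\in\mathfrak g$. We call a subspace stable under $\mathfrak a\subset\mathfrak g$ if it is stable under $\nabla_\lambda$ for all $\lambda\in\mathfrak a$.

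*Separation of supports.* It suffices to treat a single element $m\in M$. Choose a finite-dimensional $E\subset H$ with $\nabla m\in E\otimes M$. Inside a free module containing $H$, the space $E$ involves only finitely many shifts. So for a large integer $b$, the sum of the spaces $\sigma^\beta E$, $\beta\in b\mathbb Z^n$, is direct.

Some nonzero element of $\Lambda$ kills $m$, and its shifts are linearly independent over $F$. Hence the $\sigma^\beta m$ with $\beta\in[-k,k]^n$ span a space of dimension $O(k^{n-1})$. The elements $\sigma^\beta m$, $\beta\in b\mathbb Z^n$, must therefore be linearly dependent. Shifting a dependence relation gives
$$m\in U':=\operatorname{span}_F\{\sigma^\beta m:\beta\in S\}$$
for a finite set $S\subset b\mathbb Z^n\setminus\{0\}$.

Let $\mathfrak a\subset\mathfrak g$ be the annihilator of $E$, and let $\mathfrak b$ be the annihilator of $\sum_{\beta\in S}\sigma^\beta E$. Then
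$$\mathfrak g=\mathfrak a+\mathfrak b,\qquad Fm\text{ is }\mathfrak a\text{-stable},\qquad U'\text{ is }\mathfrak b\text{-stable}.$$

*Finiteness.* Put $U_0=Fm$ and $U_{k+1}=U_k+\operatorname{span}\nabla_{\mathfrak g}U_k$. Each $U_k$ is finite-dimensional. By (4) and induction, each $U_k$ is $\mathfrak a$-stable. Their union is $\mathfrak g$-stable.

Thus $W_0=U'\cap\bigcup_kU_k$ is finite-dimensional and $\mathfrak b$-stable, contains $m$, and lies in some $U_K$. The chain $W_{k+1}=W_k+\operatorname{span}\nabla_{\mathfrak a}W_k$ stays inside $U_K$. It therefore ends in a finite-dimensional $\mathfrak a$-stable space $W$.

We show by induction that $\nabla_{\mathfrak b}W_k\subset W$. This is clear for $k=0$. For $w\in W_k$, $\lambda\in\mathfrak a$ and $\mu\in\mathfrak b$, formula (4) and the decomposition of $\mathfrak g$ give
$$\nabla_\mu\nabla_\lambda w=\nabla_\lambda\nabla_\mu w+\nabla_{\lambda'}w+\nabla_{\mu'}w\qquad(\lambda'\in\mathfrak a,\ \mu'\in\mathfrak b).$$
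All three terms lie in $W$. So $W$ is $\mathfrak g$-stable, which means that $\nabla W\subset H\otimes W$. □

An element $a\in L$ is *differentially algebraic* if its derivatives $\partial^\alpha a$ are algebraically dependent over $\mathbb Q$. We can now state the obstruction.

**Theorem 5.5** *Let $P$ be a discretizable regular system. Suppose that there is an exact sequence $0\to T\to N\to D^l\to0$ with $l\ge0$ and $\dim T\le n-2$. Then all coefficients of any reduced Gröbner basis of $\operatorname{Ch}(T)$ are differentially algebraic.*

**Proof** *Descent.* Take $M_0$ from Lemma 5.3. Choose generators of $M_0$ and a finite presentation of $M_0[1/h]$ on these generators. Let $F\subset\mathbb L$ be generated by the shifts of the coefficients of this presentation. Let $M$ be the $\Lambda$-module with the same presentation, so that $\mathbb L\otimes_FM=M_0[1/h]$.

The ring $\mathbb L[\sigma^{\pm1}]$ is free over $\Lambda$ on both sides, so $M$ has grade at least two. Theorem 5.4 gives $\nabla$ and a finite-dimensional $W\subset M$ which contains the generators and satisfies $\nabla W\subset H\otimes W$.

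*A derivation compatible with the limit.* Let $\Omega_L$ be the Kähler differentials of $L$ over $\mathbb Q$. The $D_i$ act on $\Omega_L[[h]]$ by Lie derivatives and make it an $R$-module.

The set $R\setminus hR$ satisfies the Ore condition. To see this, take an Ore relation in the Noetherian domain $R$, cancel the common power of $h$, and use that $R/hR$ is a domain. Let $V$ be the localization of $\Omega_L[[h]]$ at this set. It has the following properties.

- $V$ has no $h$-torsion.
- $V[1/h]$ is a vector space over the skew field of fractions of $R$.
- $\bar V=V/hV$ is the localization of $\Omega_L$ at $D\setminus\{0\}$.

Differentiating coefficients gives a derivation $\hat\delta:\mathcal O\to V$ which commutes with the shifts and kills $h$. Its reduction $\bar\delta:L\to\bar V$ kills $a$ only if the Kähler differential of $a$ is a torsion element. In that case $a$ is differentially algebraic.

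The derivation $\hat\delta$ induces a $\Lambda$-linear map $\Omega_F\to V[1/h]$. By the second property, this map extends to $H$. We obtain from $\nabla$ a connection along $\hat\delta$,
$$\nabla:M_0[1/h]\to U[1/h],\qquad U=V\otimes_{\mathcal O}M_0.$$
It commutes with the shifts and maps $\mathbb LW$ into $V\otimes_{\mathcal O}\mathbb LW$.

*Absence of poles.* The module $U$ has no $h$-torsion. It is stable under the $\Delta_i$, because $\Delta_i(v\otimes m)=\Delta_iv\otimes\sigma_im+v\otimes\Delta_im$.

Its reduction $U/hU=\bar V\otimes_LT$ is torsion-free over $D$. Indeed, every finitely generated submodule of $\bar V$ embeds in a free module, and $D\otimes_LT$ is free.

Since $M_0$ is finitely generated, $\nabla M_0\subset h^{-k}U$ for some least $k\ge0$. If $k\geq1$, then $h^k\nabla$ induces a nonzero $D$-linear map $T\to\bar V\otimes T$. This is impossible, as $T$ is a torsion module. So $k=0$, and $\nabla$ induces a connection $\bar\nabla:T\to\bar V\otimes T$ along $\bar\delta$ which commutes with the $\partial_i$.

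*The limit.* Let $\bar W$ be the image of $W'=\mathbb LW\cap M_0$ in $T$. It generates $T$. Lifts of linearly independent elements of $\bar W$ are independent over $\mathbb L$, so $\bar W$ is finite-dimensional. As $V$ is flat over $\mathcal O$,
$$\nabla W'\subset(V\otimes\mathbb LW)\cap(V\otimes M_0)=V\otimes W'.$$
Hence $\bar\nabla\bar W\subset\bar V\otimes\bar W$.

It follows that $\bar\nabla$ preserves the good filtration $T_k=D_{\le k}\bar W$. The induced connection on $\operatorname{gr}T$ commutes with the $\xi_i$. Take any $\lambda\in\operatorname{Hom}_L(\bar V,L)$, and let the derivation $X=\lambda\bar\delta$ act on the coefficients of polynomials. Then
$$\bar\nabla_\lambda(ft)=(Xf)\,t+f\,\bar\nabla_\lambda t\qquad(f\in L[\xi],\ t\in\operatorname{gr}T).$$
So $X$ preserves the annihilator of $\operatorname{gr}T$. In characteristic zero it also preserves the radical $\operatorname{Ch}(T)$.

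Let $g$ be an element of a reduced Gröbner basis of $\operatorname{Ch}(T)$. As $g$ is monic, $Xg$ contains only standard monomials. It lies in the ideal, so it is zero. This holds for every $\lambda$, and therefore $\bar\delta$ kills all coefficients of $g$. □

## 6 Systems without Strongly Consistent Schemes

We use the following test for differential transcendence.

**Lemma 6.1** *Let the derivatives of positive order of $\psi_1,\dots,\psi_k\in L$ be algebraically independent over a subfield $L_1$. Put $L_2=L_1(\partial_j\psi_i)$, and suppose that $\partial_jL_1\subset L_2$ for all $j$. Then no element of $L_2\setminus L_1$ is differentially algebraic.*

**Proof** Let $b\in L_2\setminus L_1$, and let $b_{ij}$ be its partial derivative with respect to $\partial_j\psi_i$. Not all $b_{ij}$ vanish. For $|\alpha|\geq1$,
$$\partial^\alpha b=\sum_{i,j} b_{ij}\,\partial^\alpha\partial_j\psi_i+(\text{a function over }L_1\text{ of derivatives of order at most }|\alpha|).$$
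For fixed $|\alpha|$ these leading parts are linearly independent, since their symbols are the vectors $\xi^\alpha\bigl(\sum_jb_{ij}\xi_j\bigr)_i$. By the Jacobian criterion, the $\partial^\alpha b$ are algebraically independent. □

A curvilinear grid is the image of a uniform grid under an analytic map $x=\psi(x')$ with $\psi(0)=x_0$, where $x_0$ is the base point. A scheme on this grid is a scheme for the system written in the coordinates $x'$. Its coefficients may depend on $\psi$ in any way.

**Theorem 6.2** *Let $P$ be a regular system with $1\le s\le n-2$. There is a countable field $k_1\subset\Bbbk$ with the following property. If the Taylor coefficients of $\psi$ of positive order are algebraically independent over $k_1$, then $P$ is not discretizable in the coordinates $x'$.*

**Proof** Let $L_1\subset L$ be a countable differential subfield over which $\operatorname{Ch}(N)$ is defined. Write each element of $L_1$ as a quotient of germs, and let $k_1$ be generated by all their Taylor coefficients.

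The derivatives of $\psi$ of positive order are algebraically independent over $L_1$. Indeed, take a relation, clear its denominators, and pass to the lowest homogeneous terms of its Taylor expansion. This would give a relation over $k_1$ among the Taylor coefficients of $\psi$.

The new derivations are $\partial_j'=\sum_i(\partial'_j\psi_i)\,\partial_i$. So the new characteristic variety is the image of the old one under the Jacobian matrix of $\psi$, and this matrix is generic over $L_1$. A reduced Gröbner basis of its ideal has coefficients in $L_1(\partial_j'\psi_i)$.

If all these coefficients lay in $L_1$, the image would not depend on the generic matrix. The old variety would then be invariant under $GL_n$, which is impossible for $0<s<n$. By Lemma 6.1, applied to the $\partial_j'$, some coefficient is not differentially algebraic. Now apply Theorem 5.5 with $l=0$. □

For instance, the Cauchy–Riemann equations in two complex variables have $n=4$ and $s=2$. They have s-consistent schemes on Cartesian grids by Theorem 4.1, and none on a generic curvilinear grid.

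For nonlinear systems the characteristic variety may depend on the unknowns. The obstruction can then appear already on a Cartesian grid.

**Theorem 6.3** *The Pfaff system (1) is discretizable if and only if $n\le l+1$. For $n\ge l+2$ it also has no polynomial s-consistent approximation in the sense of [6]. In particular, the hydrostatic system (2) in three dimensions, with unknowns $p,\rho,\Phi$, has no s-consistent scheme.*

**Proof** Example 3.4 covers $n\le l+1$. Let $n\ge l+2$.

The solutions are $z=Z(q)$, $\rho_a=\partial Z/\partial q_a$, with $Z$ and $q$ arbitrary. The system is regular, and its parametric derivatives are all derivatives of $q$ and the derivatives of $z$ with respect to $x_1,\dots,x_l$. By the chain rule we may replace the latter by the derivatives $Z_\alpha$, $\alpha\in\mathbb N^l$, of $Z$.

Let $1_a$ be the $a$-th unit vector, and put $\theta_\alpha=dZ_\alpha-\sum_aZ_{\alpha+1_a}dq_a$. From $\partial_iZ_\alpha=\sum_aZ_{\alpha+1_a}\partial_iq_a$ we obtain
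$$\partial_i\theta_\alpha=\sum_a(\partial_iq_a)\,\theta_{\alpha+1_a}.$$
So the $\theta_\alpha$ span a submodule $T$, and $N/T$ is free on $dq_1,\dots,dq_l$.

Moreover, $\operatorname{gr}T=L[\eta_1,\dots,\eta_l]$, with $\xi_i$ acting as $\sum_a(\partial_iq_a)\eta_a$. The characteristic variety of $T$ is thus the span of the gradients of the $q_a$. It has dimension $l\le n-2$.

Its ideal has the reduced Gröbner basis $\xi_j-\sum_{b\le l}c_{jb}\xi_b$, $j>l$. The $c_{jb}$ are nonconstant ratios of minors of the matrix $(\partial_iq_a)$. By Lemma 6.1 with $L_1=\mathbb Q$, they are not differentially algebraic. Theorem 5.5 and Remark 5.2 complete the proof. □

One may instead prescribe the potential in (2) and design a scheme for that potential alone. The system is then linear.

**Corollary 6.4** *Let $n\ge3$, and let $\Phi$ be a given analytic function with $\partial_1\Phi\ne0$. If $\nabla\Phi$ is rational, then (2) has an s-consistent scheme. If some ratio $\partial_j\Phi/\partial_1\Phi$ is not differentially algebraic, then (2) is not discretizable.*

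**Proof** The first statement is a case of Theorem 4.1. For the second, the characteristic variety of $N$ is the line spanned by $\nabla\Phi$. Its ideal has the reduced Gröbner basis $\xi_j-(\partial_j\Phi/\partial_1\Phi)\,\xi_1$, $j>1$. Apply Theorem 5.5 with $l=0$. □

So the hypothesis on the coefficients in Theorem 4.1 cannot be weakened to analyticity.

## 7 Conclusion

Every involutive analytic system in $n$ variables is discretizable near a generic point if $n\le2$, and for each $n\ge3$ this fails. Among systems with $s\le n-2$, those discretizable on all analytic grids are exactly those with $s=0$.

In the negative cases no enlargement of the stencil helps. A search for an s-consistent scheme by completing larger and larger candidates to involution can never succeed for them. Theorem 6.3 also bears on well-balanced methods for flows with gravity [21]. In three dimensions, any scheme for (2) in the sense of Definition 2.2 imposes an additional differential equation on the equilibria it can approximate.

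Several questions remain. For $n\ge3$ and $s\ge n-1$ we have no complete criterion. We do not know which differentially algebraic characteristic varieties can occur. Theorem 4.2 uses analytic first integrals, and we do not know whether a polynomial system in two variables always has a polynomial s-consistent scheme. Finally, our existence results concern consistency only. The stability of the schemes in Section 4 requires a separate analysis.
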